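\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\begin{document}

\title{Exact threshold for absolute negative {\em dc} conductivity of
{\em ac}-driven 2D electrons with a weakly nonparabolic spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find how much nonparabolicity is needed to reverse the dissipative {\em dc}
current of classical two-dimensional electrons in a magnetic field under
irradiation. Let $\delta m/m$ be the peak relative change of the effective mass
along the trajectory, and let $\omega_c\tau>9/2$. If
$\delta m/m\le 1/\omega_c\tau$, the diagonal conductivity $\sigma_d$ is positive
for {\em every} waveform of the {\em ac} field. This bound is sharp. Arbitrarily
close above it, two circularly polarized waves produce a stable state in which
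$\sigma_d$ is negative for {\em all} directions of the {\em dc} field and
arbitrarily large in magnitude. A single wave near $\omega_c/2$, polarized
circularly or linearly, also makes $\sigma_d$ negative in all directions, at
$\delta m/m\sim(\omega_c\tau)^{-1/2}$. For this case we obtain the nonlinear
current-voltage characteristic. By contrast, the sign reversal reported earlier
for a single wave near $\omega_c$ is a property of the mean momentum and is
absent from the current.
\end{abstract}

\maketitle

\noindent{1. {\it Introduction.}}
The zero-resistance states of irradiated 2D electron gases~\cite{mani,zudov} are
understood as the outcome of an instability that sets in when the local diagonal
conductivity, $\sigma_d$, is negative~\cite{andreev}. The established mechanisms
of the sign change rely on disorder, combined with Landau
quantization~\cite{durst,review} or with classical memory
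effects~\cite{beltukov}. Negative response to a static force is also known for
driven superlattices~\cite{ignatov} and for driven particles in a periodic
potential~\cite{machura}, where the motion is strongly nonlinear.

Koulakov and Raikh~\cite{KR} proposed that a {\em weak} nonparabolicity could
suffice. They added it to the Drude equation by taking
\begin{equation}
\varepsilon(p)=\frac{p^2}{2m}\left[1-\frac{p^2}{2mE_0}\right],\qquad
{\bf v}=\frac{\bf p}{m}\left[1-\frac{p^2}{mE_0}\right].
\label{dispersion}
\end{equation}
For a linearly polarized wave, detuned by $|\Omega|\ll\omega_c$ from the
cyclotron frequency, they reported $\sigma_d<0$ for some directions of the
{\em dc} field when $\delta m/m>2/|\Omega|\tau$. Here $\tau$ is the relaxation
time and $\delta m/m=p^2/mE_0$. Joas, Raikh, and von Oppen~\cite{joas} extended
the calculation to two waves. They found a parametric instability at
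$\delta m/m>1/\omega_c\tau$, and remarked that the sign reversal near $\omega_c$
requires the same inequality. In both papers the photoinduced part of $\sigma_d$
is a second angular harmonic, so that $\sigma_d$ is never negative in all
directions. In both, $\sigma_d$ is inferred from the mean momentum.

Below we compute the current of this model from the mean velocity. This removes
the effect of Ref.~\cite{KR} (Sec.~2), so that it has to be decided anew whether
the model has negative conductivity at all. We prove that it does, in all
directions at once, and that the threshold over all waveforms is exactly
$\delta m/m=1/\omega_c\tau$ (Secs.~3 and 4). This is below the condition of
Ref.~\cite{KR} by the small factor $|\Omega|/2\omega_c$. Section~5 shows how to
obtain the effect with a single wave.

\medskip
\noindent{2. {\it dc conductivity.}}
We write vectors as complex numbers, with the cyclotron rotation
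counterclockwise. The equation of motion is
$\dot p+p/\tau-im\omega_cv=eE+e{\cal E}(t)$, where $E$ is the {\em dc} field and
${\cal E}(t)$ has zero mean. We measure time in units of $1/\omega_c$ and set
\begin{equation}
p=i\sqrt{mE_0}\,z,\qquad E=E_*F,\qquad {\cal E}=E_*f,\qquad
E_*=\frac{\omega_c\sqrt{mE_0}}{e},\qquad \gamma=\frac1{\omega_c\tau}.
\end{equation}
Then
\begin{equation}
i(\dot z+\gamma z)+z-|z|^2z=F+f(t).
\label{motion}
\end{equation}
The peak value of $\delta m/m$ is denoted by $\kappa=\sup_t|z|^2$. A bar means
complex conjugation, and angular brackets mean the time average.

The velocity is proportional to $i(z-|z|^2z)$. For any bounded motion, the
average of Eq.~(\ref{motion}), which is the usual balance of forces, therefore
gives the current $j=ne\av{v}$ exactly:
\begin{equation}
j=\sigma_0E_*\left(iF+\gamma\av{z}\right),\qquad \sigma_0=\frac{ne^2}{m\omega_c},
\label{current}
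\end{equation}
with $n$ the electron density. Let $\chi F$ be the change of $\av{z}$ caused by
the {\em dc} field; $\chi$ may depend on the direction and size of $F$. The
diagonal and transverse conductivities are
\begin{equation}
\sigma_d=\gamma\sigma_0\re\chi,\qquad \sigma_t=\sigma_0(1+\gamma\im\chi).
\label{sigma}
\end{equation}
In the dark, and for small $F$, we have $\chi=1/(1+i\gamma)$, and $\sigma_d$ has
the Drude value $\sigma_D=\gamma\sigma_0/(1+\gamma^2)$.

If $ne\av{p}/m$ is taken for the current, one obtains instead
$-\sigma_0\im\chi$ for the diagonal component and $\sigma_0\re\chi$ for the
transverse one. These are the quantities computed in Refs.~\cite{KR,joas}. The
two prescriptions differ by $\av{|z|^2z}$, which is the very term responsible
for the sign reversal found there. By Eq.~(\ref{sigma}), the actual $\sigma_d$
is $\gamma$ times the {\em transverse} component of Ref.~\cite{KR}, which was
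found there to be almost unaffected by irradiation.

This conclusion does not depend on any truncation in harmonics. The linear
response $w$ of a trajectory $z(t)$ to the {\em dc} field obeys
\begin{equation}
Lw=F+Kw,\qquad L=i\frac{d}{dt}+1+i\gamma,\qquad Kw=2|z|^2w+z^2\bar w,
\label{linear}
\end{equation}
where $|Kw|\le3\kappa|w|$. Averaging gives $(1+i\gamma)\chi=1+\av{Kw}/F$. Hence,
with $\|w\|=\av{|w|^2}^{1/2}$,
\begin{equation}
\left|\frac{\sigma_d}{\sigma_D}-1\right|\le3\kappa\,|1+i\gamma|\,\frac{\|w\|}{|F|}.
\label{basic}
\end{equation}
Consider a single wave of frequency $\omega$ and any polarization, and a
linearly stable solution $z(t)$ with period $2\pi/\omega$ at $F=0$. The operator
$L$ multiplies $e^{ik\omega t}$ by $L_k=1-k\omega+i\gamma$. Let $d$ be the
minimum of $|1-k\omega|$ over even $k$, and suppose that $3\kappa<d$. The
function $-z(t+\pi/\omega)$ also solves Eq.~(\ref{motion}). The difference $u$
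of the two solutions has only even harmonics, and $|z|^2z$ has Lipschitz
constant $3\kappa$ on the disk $|z|^2\le\kappa$. Thus
$d\|u\|\le\|Lu\|\le3\kappa\|u\|$, and $u=0$. So $z$ has only odd harmonics, and
the periodic solution of Eq.~(\ref{linear}) has only even ones. From
$w=F/(1+i\gamma)+L^{-1}Kw$ we get
$\|w\|(1-3\kappa/d)\le|F|/|1+i\gamma|$, and therefore
\begin{equation}
\left|\frac{\sigma_d}{\sigma_D}-1\right|\le\frac{3\kappa}{1-3\kappa/d}.
\label{nogo}
\end{equation}
For $\omega\ge3/4$ we have $d\ge1/2$. Then $\sigma_d>0$ whenever $\kappa<1/9$,
for any $\tau$ and on both stable branches of the nonlinear cyclotron resonance.
At small $\kappa$, such a periodic state can have $\sigma_d<0$ only if $d$ is
small, that is, only if an even multiple of $\omega$ is close to $\omega_c$.

Equation~(\ref{basic}) has a second consequence, valid for any waveform. Suppose
that perturbations of the trajectory decay as
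$|w(t)|\le Ce^{-\lambda(t-t')}|w(t')|$ for $t>t'$. The function
$w-F/(1+i\gamma)$ obeys Eq.~(\ref{linear}) with a source of modulus at most
$3\kappa|F|/|1+i\gamma|$, so in the steady state it is bounded by $C/\lambda$
times this number. Consequently,
\begin{equation}
\left|\frac{\sigma_d}{\sigma_D}-1\right|\le3\kappa+\frac{9C\kappa^2}{\lambda}.
\label{tradeoff}
\end{equation}

\medskip
\noindent{3. {\it Arbitrary waveform.}}
We now let $f(t)$ be arbitrary and make no assumption about stability. In this
section and the next, $0<\gamma<2/9$. Let $z_1$ and $z_2$ solve
Eq.~(\ref{motion}) with the same $f(t)$ and with {\em dc} fields $F_1\ne F_2$,
and suppose that $|z_{1,2}|^2\le\gamma$ for all $t\ge0$. We estimate the
difference of the currents by a dissipation inequality of the type used in
control theory~\cite{willems}.

Put $w=(z_1-z_2)/(F_1-F_2)$ and write
$|z_1|^2z_1-|z_2|^2z_2=r(t)(z_1-z_2)$, with $r=0$ when $z_1=z_2$. Integration
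along the segment from $z_2$ to $z_1$ shows that $r$ is an average of numbers
$x(2+e^{i\varphi})$ with $0\le x\le\gamma$. Subtracting the two equations of
motion, we obtain
\begin{equation}
i\dot w+aw=1+q,\qquad a=1-2\gamma,\qquad q=cw,\qquad c=r-2\gamma-i\gamma.
\label{wq}
\end{equation}
The linear response, divided by $F$, obeys an equation of the same form, so the
argument covers it too. The coefficient $c$ always satisfies
\begin{equation}
|c|^2\le-5\gamma\im c.
\label{disk}
\end{equation}
Indeed, this inequality defines a disk, so by convexity it is enough to check it
for $r=0$ and for $r=\gamma(2+e^{i\varphi})$. In the first case
$c=-(2+i)\gamma$, and equality holds. In the second,
$c=\gamma(e^{i\varphi}-i)$ and $|c|^2=-2\gamma\im c$.

The shifted variable $u=w-1/a$ obeys $i\dot u+au=q$. Hence
$\frac12\,d|u|^2/dt=\im(q\bar u)=|w|^2\im c-(\im q)/a$. With the help of
Eq.~(\ref{disk}) this gives
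\begin{equation}
\frac{5\gamma}{2}\,\frac{d|u|^2}{dt}\le R^2-|q+iR|^2,\qquad R=\frac{5\gamma}{2a}.
\label{storage}
\end{equation}
Integrate Eq.~(\ref{storage}) from $0$ to $T$. We find that $u(T)=O(T^{1/2})$
and that the mean of $|q+iR|^2$ is at most $R^2+O(1/T)$. In the limit
$T\to\infty$ the first fact gives $a\av{u}=\av{q}$. It also ensures that the time
derivative drops out of the averaged equation, as required for
Eq.~(\ref{sigma}). The second fact gives $|\re\av{q}|\le R$. Thus $\chi=\av{w}$
satisfies $|\re\chi-1/a|\le R/a$, and we arrive at
\begin{equation}
\frac{2-9\gamma}{2(1-2\gamma)^2}\le\frac{\sigma_d}{\gamma\sigma_0}\le
\frac{2+\gamma}{2(1-2\gamma)^2}
\qquad\text{whenever}\qquad \frac{\delta m}{m}\le\frac1{\omega_c\tau}.
\label{lower}
\end{equation}
If the time averages do not converge, the bounds hold for all their limit
points. In this range of $\delta m/m$ no radiation can reverse the sign of
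$\sigma_d$. In a clean system it cannot even change $\sigma_d$ by more than a
fraction of order $1/\omega_c\tau$.

\medskip
\noindent{4. {\it Edge of bistability.}}
We next show that the restriction on $\delta m/m$ in Eq.~(\ref{lower}) cannot be
relaxed. The nonlinear cyclotron resonance is bistable~\cite{kaplan}, and at the
end of a stable branch one relaxation rate vanishes. Such a soft mode is known
to amplify weak signals~\cite{wiesenfeld}. With one wave, the symmetry behind
Eq.~(\ref{nogo}) decouples it from the {\em dc} field. We supply the coupling by
a weak second wave of nearly twice the frequency:
\begin{equation}
f=f_1e^{i\omega t}+f_2e^{i(\omega+\mu)t},\qquad \omega=1-2\gamma,\qquad
\mu\approx\omega .
\end{equation}
At $F=0$ the substitution $z=e^{i\omega t}y$ leads to an equation with period
$2\pi/\mu$,
\begin{equation}
i(\dot y+\gamma y)+2\gamma y-|y|^2y=f_1+f_2e^{i\mu t}.
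\label{rot}
\end{equation}
The linear response $w=e^{i\omega t}\xi$ obeys
\begin{equation}
\dot\xi=M\xi-iFe^{-i\omega t},\qquad
M\xi=-\gamma\xi+2i(\gamma-|y|^2)\xi-iy^2\bar\xi .
\label{xi}
\end{equation}

For $f_2=0$, any constant $y=A>0$ solves Eq.~(\ref{rot}) with a suitable $f_1$.
Its perturbations decay at the rates $\lambda_1=\lambda$ and
$\lambda_2=2\gamma-\lambda$, where
\begin{equation}
\lambda=\gamma-\left[A^4-4(\gamma-A^2)^2\right]^{1/2}.
\end{equation}
At $A^2=\gamma$ we have $\lambda=0$ and $\partial\lambda/\partial A^2=-1$, and
the soft mode is $\xi=e^{-i\pi/4}$.

Now let $f_2=-h\mu(\mu-2i\gamma)$ with $h$ real and small, and put $y=A+Y(t)$,
where $Y$ is periodic with zero mean. At $A^2=\gamma$ and $h=0$ the eigenvalues
of $M$ are real, so $d/dt-M$ is invertible on such functions. By the implicit
function theorem, the oscillating part of Eq.~(\ref{rot}) determines $Y$ as a
smooth function of $(A,\mu,h)$ near $(\sqrt\gamma,\omega,0)$. The mean of
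Eq.~(\ref{rot}) then tells us which $f_1$ to apply. The Floquet multipliers of
these exact solutions stay positive and distinct, so the rates $\lambda$ and
$2\gamma-\lambda$ stay real and smooth. Since $\partial\lambda/\partial A\ne0$,
we may take $(\lambda,\mu,h)$ as independent parameters. Reversing the sign of
$h$ amounts to a shift of time by half a period, so $A$ is even in $h$. At
$\lambda=0$ we therefore have $A=\sqrt\gamma+O(h^2)$, and Eq.~(\ref{rot}) gives
\begin{equation}
Y=h\left[(\mu-i\gamma)e^{i\mu t}+\gamma e^{-i\mu t}\right]+O(h^2).
\label{Y}
\end{equation}

To solve Eq.~(\ref{xi}) at $\lambda>0$, let $e^{-\lambda_jt}\phi_j(t)$, $j=1,2$,
be its Floquet solutions at $F=0$. Let $\psi_j(t)$ be the dual basis,
$\re(\bar\psi_j\phi_l)=\delta_{jl}$. Then $\xi=s_1\phi_1+s_2\phi_2$ with real
$s_j$ satisfying $\dot s_j+\lambda_js_j=\re(-iFe^{-i\omega t}\bar\psi_j)$. We
expand $\phi_j$ and $\psi_j$ in the harmonics $e^{ik\mu t}$, solve for $s_j$,
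and average $e^{i\omega t}\xi$. The terms proportional to $\bar F$ oscillate at
frequencies $2\omega+k\mu$, and drop out if $2\omega/\mu$ is not an integer.
The remaining terms give
\begin{equation}
\chi=\frac12\sum_{j=1,2}\sum_k
\frac{\phi_{j,k}\,\overline{\psi_{j,k}}}{\omega+k\mu+i\lambda_j}.
\label{floquet}
\end{equation}
This expression does not depend on the direction of $F$. As $\mu\to\omega$ and
$\lambda\to0$, only the denominator with $j=1$, $k=-1$ becomes small. The sum of
the other terms stays bounded by the Cauchy--Schwarz inequality.

It remains to find the residue $\rho=\phi_{1,-1}\overline{\psi_{1,-1}}$ at
$\lambda=0$. There $\dot\phi_1=M\phi_1$ and $-\dot\psi_1=M^T\psi_1$, where the
transpose $M^T$ differs from $M$ by the sign of the term $2i(\gamma-|y|^2)$.
Writing $\phi_1=e^{-i\pi/4}(1+\alpha)$ and $\psi_1=e^{-i\pi/4}(1+\beta)$, we have
to first order in $h$
\begin{equation}
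\dot\alpha+\gamma(\alpha-\bar\alpha)=2A\left[Y-i(Y+\bar Y)\right],\qquad
-\dot\beta+\gamma(\beta-\bar\beta)=2A\left[Y+i(Y+\bar Y)\right].
\end{equation}
With $Y$ from Eq.~(\ref{Y}), the harmonics $k=\pm1$ satisfy
\begin{align}
(\gamma-i\mu)\alpha_{-1}-\gamma\overline{\alpha_1}&=2Ah\,[(2-i)\gamma-i\mu],&
(\gamma-i\mu)\overline{\alpha_1}-\gamma\alpha_{-1}&=2Ah\,[(1+i)\mu+(2i-1)\gamma],
\nonumber\\
(\gamma+i\mu)\beta_{-1}-\gamma\overline{\beta_1}&=2iAh\,(\mu+\gamma),&
(\gamma+i\mu)\overline{\beta_1}-\gamma\beta_{-1}&=2Ah\,[(1-i)\mu+\gamma].
\end{align}
In terms of $s=\gamma/\mu$, the solutions are
\begin{equation}
\alpha_{-1}=2Ah\,\frac{1-s^2+i(2s-s^2)}{1+2is},\qquad
\beta_{-1}=2Ah\,\frac{1-s^2-is^2}{1-2is},
\end{equation}
so that
\begin{equation}
\rho=4\gamma h^2\,
\frac{\left[1-s^2+i(2s-s^2)\right]\left[1-s^2+is^2\right]}{(1+2is)^2}+O(h^3).
\end{equation}
At $\mu=\omega$ the condition $\gamma<2/9$ means $s<2/5$. Each factor in the
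numerator then has its phase in $(0,\pi/4)$, and the denominator has its phase
in $(0,\pi/2)$. Hence $\re\rho>0$ for all small $h\ne0$.

Given any $\kappa_0>\gamma$, fix $h\neq0$ so small that $\re\rho>0$ and
$\max|y|^2<\kappa_0$ at $\lambda=0$, $\mu=\omega$. Then choose
$\mu=\omega+\nu$ and $\lambda=\nu^2$ with small $\nu>0$. The state still has
$\kappa<\kappa_0$. It is exponentially stable, so it survives a weak {\em dc}
field, and its response is given by Eq.~(\ref{floquet}). We obtain
\begin{equation}
\sigma_d=-\gamma\sigma_0\left[\frac{\re\rho}{2\nu}+O(1)\right]\longrightarrow-\infty
\qquad\text{as}\quad \nu\to+0.
\label{upper}
\end{equation}

Equations~(\ref{lower}) and (\ref{upper}) are our main result. {\em For every
$\omega_c\tau>9/2$, the threshold of negative conductivity is}
\begin{equation}
\left(\frac{\delta m}{m}\right)_{\rm th}=\frac1{\omega_c\tau}.
\label{threshold}
\end{equation}
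{\em At or below this value, $\sigma_d>0$ for every waveform and every direction
of the dc field. Under any larger bound on $\delta m/m$, there are stable states
with isotropic and arbitrarily large negative $\sigma_d$.}

\medskip
\noindent{5. {\it Subharmonic resonance.}}
For a single wave, Eq.~(\ref{nogo}) points to $\omega\approx1/2$. Features at
this frequency are familiar in disordered Landau levels~\cite{fractional}, but
here their origin is different. Two {\em ac} fields and the {\em dc} field mix
into a force at $2\omega$, which drives the cyclotron motion resonantly.

Circular polarization can be treated exactly. The orbit $z=Ae^{i\omega t}$, with
$\kappa=A^2$, is produced by $f=(1-\omega-\kappa+i\gamma)Ae^{i\omega t}$.
Equation~(\ref{linear}) is solved by $w=w_0+w_2e^{2i\omega t}$. With
$b=1-2\kappa$ and $D=2\omega-b$, it becomes
$(b+i\gamma)w_0-\kappa\bar w_2=F$ and $(i\gamma-D)w_2=\kappa\bar w_0$. Therefore
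\begin{equation}
\chi=\left[b+i\gamma+\frac{\kappa^2}{D+i\gamma}\right]^{-1}.
\label{circular}
\end{equation}
Let $\kappa<1/4$. The conductivity is isotropic, and it is negative precisely
when $bD^2+\kappa^2D+b\gamma^2<0$. Such a window of frequencies exists if and
only if
\begin{equation}
\kappa^2>2\gamma(1-2\kappa),
\label{circthreshold}
\end{equation}
which in a clean system means $\delta m/m>(2/\omega_c\tau)^{1/2}$. For example,
at $\omega_c\tau=10^3$, $\kappa=0.1$, and $\omega=0.395$,
Eq.~(\ref{circular}) gives $\sigma_d\approx-4.2\,\sigma_D$ and
$\sigma_t\approx1.002\,\sigma_0$.

The orbit is stable throughout the window. In the rotating frame its
perturbations have the exponents $-\gamma\pm i[(b-\omega)^2-\kappa^2]^{1/2}$,
and $D<0$ implies $b-\omega>b/2>\kappa$. Apart from the factor $e^{-\gamma t}$,
they move on ellipses with axis ratio
$[(b-\omega+\kappa)/(b-\omega-\kappa)]^{1/2}$. Thus $\lambda=\gamma$ and
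$C\le(1-4\kappa)^{-1/2}$. By Eq.~(\ref{tradeoff}), no waveform can improve the
scaling $\kappa\sim\gamma^{1/2}$ while keeping $\lambda\sim\gamma$ and $C\sim1$.

We turn to general polarization and finite {\em dc} field, in the clean limit
$\eta\equiv\gamma^{1/4}\to0$. Take
\begin{equation}
f=\tfrac12Ae^{i\omega t}+\tfrac32Be^{-i\omega t},\qquad F=|F|e^{i\theta},
\end{equation}
with $A,B\ge0$, so that $\theta$ is measured from the major axis of the
polarization ellipse. We assume $A,B=O(\eta)$, $\omega=\frac12+O(\eta^2)$, and
$F=O(\eta^4)$. The size of a periodic function will be the sum of the moduli of
its Fourier coefficients, a norm that is submultiplicative. All
$L_k\approx1-k/2$ except $L_2$ are bounded away from zero. At $F=0$, the map
$\zeta\mapsto L^{-1}(f+|\zeta|^2\zeta)$ is therefore a contraction on small
functions with odd harmonics. Its fixed point has
\begin{equation}
\zeta_1=A+O(\eta^3),\quad \zeta_{-1}=B+O(\eta^3),\quad
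\zeta_3=-2A^2B+O(\eta^5),\quad \zeta_{-3}=O(\eta^3),
\end{equation}
and the remaining harmonics are $O(\eta^5)$. We define the detuning
\begin{equation}
\Lambda_0=2\omega-1+2\av{|\zeta|^2}+A^4+2A^2B^2+\tfrac13B^4
\end{equation}
and tune $\omega$ so that $\Lambda_0$ is nonnegative and $O(\eta^4)$. Any such
value can be reached, because $\partial\Lambda_0/\partial\omega=2+O(\eta^2)$.

For $F\ne0$ put $z=\zeta+w$. Then, exactly,
\begin{equation}
Lw=F+2|\zeta|^2w+\zeta^2\bar w+2\zeta|w|^2+\bar\zeta w^2+|w|^2w .
\label{full}
\end{equation}
Denote the resonant harmonic $w_2$ by $Z$, and let $Z=O(\eta^2)$. At fixed $Z$,
the components $k\ne2$ of Eq.~(\ref{full}) define a contraction for the other
harmonics. Up to $O(\eta^5)$, the only nonzero ones are
\begin{equation}
w_0=F+G(Z),\qquad w_4=-2ABZ,\qquad w_{-2}=AB\bar Z,\qquad
w_{-4}=\tfrac13B^2\bar Z,
\label{slaves}
\end{equation}
where $G(u)=2ABu+A^2\bar u$. The terms of Eq.~(\ref{full}) quadratic in $Z$
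contain only odd harmonics. Up to $O(\eta^7)$, the component $k=2$ thus reads
\begin{equation}
L_2Z=\left(2\av{|\zeta|^2}+|Z|^2\right)Z-4A^3B\bar Z+2AB(w_0+w_4)
+A^2\bar w_0+2AB\bar w_{-2}+B^2\bar w_{-4}.
\end{equation}
When Eq.~(\ref{slaves}) is inserted, $w_0$ and $\bar w_0$ each contribute
$2A^3B\bar Z$. Together they cancel the term $-4A^3B\bar Z$, which comes from the
third harmonic of $\zeta$. What remains is an anharmonic oscillator driven by
the {\em dc} field:
\begin{equation}
(\Lambda-i\gamma)Z=-G(F),\qquad \Lambda=\Lambda_0+|Z|^2 .
\label{reduced}
\end{equation}

Let us check that Eq.~(\ref{reduced}) describes a true, stable solution. The map
$Z\mapsto(\Lambda-i\gamma)Z$ commutes with rotations, and the modulus of its
value increases with $|Z|$. Its Jacobian is
$\gamma^2+(\Lambda_0+|Z|^2)(\Lambda_0+3|Z|^2)\ge\gamma^2$. It is therefore a
diffeomorphism of the plane. In the variables $Z/\eta^2$ and $F/\eta^4$, the
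terms dropped from $w_0/\eta^4$ and from Eq.~(\ref{reduced}) divided by $\eta^6$
vanish at the origin. On bounded sets they are $O(\eta)$ together with their
first derivatives, as is seen by differentiating Eq.~(\ref{full}). Hence, for
small $\eta$, Eq.~(\ref{full}) has a nondegenerate periodic solution that is
described by Eq.~(\ref{reduced}) with relative error $O(\eta)$, uniformly as
$F\to0$.

The monodromy matrix $U$ of this solution is close to the identity, since the
free motion makes nearly two turns per period. Its determinant is
$e^{-4\pi\gamma/\omega}<1$. The solution is therefore stable if
$\det(1-U)>0$. By nondegeneracy, this determinant does not vanish while $F$,
$A$, and $B$ are reduced to zero at fixed $\Lambda_0$. At the end of this path
$U$ is a damped rotation, for which $\det(1-U)>0$. This proves stability.

We now use $\av{z}=F+G(Z)$ and the identity
$\re[\bar FG(Z)]=\re[\overline{G(F)}Z]$. Equations~(\ref{sigma}) and
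(\ref{reduced}) give the current-voltage characteristic in parametric form,
\begin{equation}
\frac{\sigma_d}{\sigma_D}=1-\frac{g\Lambda}{\Lambda^2+\gamma^2}+O(\eta),\qquad
(\Lambda-\Lambda_0)(\Lambda^2+\gamma^2)=g|F|^2,
\label{IV}
\end{equation}
where
\begin{equation}
g=|G(e^{i\theta})|^2=A^2\left(A^2+4B^2+4AB\cos2\theta\right).
\end{equation}
In a weak {\em dc} field $\Lambda=\Lambda_0$, and the best detuning is
$\Lambda_0=\gamma$. It gives $\sigma_d/\sigma_D=1-g/2\gamma+O(\eta)$. Thus, to
leading order, $\sigma_d$ is negative for all $\theta$ when
\begin{equation}
A^2(A-2B)^2>2\gamma .
\end{equation}
This condition can be met for every polarization except $A=0$ and $A=2B$. Linear
polarization corresponds to $B=A/3$ and $\kappa\approx16A^2/9$. It makes
$\sigma_d$ negative along the {\em ac} field for
$\delta m/m>\frac{16}{15}(2/\omega_c\tau)^{1/2}$, and in all directions for
$\delta m/m>\frac{16}{3}(2/\omega_c\tau)^{1/2}$.

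A growing {\em dc} field increases $\Lambda$ and eventually detunes the
resonance. By Eq.~(\ref{IV}), $\sigma_d<0$ for $\Lambda_-<\Lambda<\Lambda_+$,
where $\Lambda_\pm=\frac12[g\pm(g^2-4\gamma^2)^{1/2}]$. If $\Lambda_0$ lies in
this interval, the dissipative current opposes the field up to
\begin{equation}
|E|=E_*\sqrt{\Lambda_+(\Lambda_+-\Lambda_0)}
\label{domain}
\end{equation}
and changes sign there, again to leading order in $\eta$.

\medskip
\noindent{6. {\it Concluding remarks.}}
The proposal of Ref.~\cite{KR}, that weak nonparabolicity alone can reverse the
dissipative current, turns out to be right, although the mechanism is not the
one described there. The current is reversed when the {\em dc} field, mixed with
the radiation, resonates with small oscillations about the driven orbit. Linear
polarization is not needed, and the reversal can occur in all directions at
once. For circular polarization the characteristic (\ref{IV}) is isotropic,
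negative at weak fields, and positive beyond the field (\ref{domain}). This is
the form assumed in the domain picture of the zero-resistance
state~\cite{andreev}.

Our results concern Eq.~(\ref{motion}), which has a single momentum and contains
neither a Fermi distribution nor noise. We do not offer them as an explanation
of the experiments~\cite{mani,zudov}. Stability here means local stability in
given uniform fields. The states of Sec.~4 require fine tuning and relax slowly.
Equation~(\ref{tradeoff}) shows that slow relaxation is unavoidable near the
threshold (\ref{threshold}): in a clean system, $\sigma_d<0$ at
$\kappa\sim\gamma$ requires $\lambda/C=O(\gamma^2)$. The subharmonic resonance
needs a larger $\delta m/m$, but for circular polarization it keeps the full
relaxation rate $1/\tau$.

\end{document}
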